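\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\H{\mathcal H}
\def\L{\mathcal L}
\def\P{\mathcal P}
\def\R{\mathbb R}
\def\D{\mathsf D}
\def\vv{\mathbf v}
\def\e{\varepsilon}
\def\vphi{\varphi}
\def\om{\omega}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand\res{\mathop{\hbox{\vrule height 7pt width .3pt depth 0pt \vrule height .3pt width 5pt depth 0pt}}\nolimits}
\def\weak{\stackrel{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Plateau's problem without the deformation theorem]{Plateau's problem in any codimension\\ without the deformation theorem}
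\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness principle of De Philippis, De Rosa and Ghiraldin for Plateau's problem among closed $d$-rectifiable subsets of $\R^n$. It states that, in a good class, the area measures of a minimizing sequence subconverge to the area measure of a stationary set, which is analytic off a closed set of dimension at most $d-1$. The sharp lower density bound was previously obtained by deforming the sequence onto cubical skeleta. Here it follows from testing the first variation with the gradient of a convex function.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In the set-theoretic form of Plateau's problem, which goes back to Reifenberg \cite{Reif} and Almgren \cite{Alm76}, one minimizes the Hausdorff measure $\H^d$ among closed sets attached to a prescribed boundary. Several meanings of ``attached'' are in use, among them the linking condition of Harrison and Pugh \cite{HP} and the sliding condition of David \cite{David}. In each case the direct method meets the same obstacle: $\H^d$ is not lower semicontinuous under Hausdorff convergence, while a weak$^*$ limit of measures $\H^d\res K_j$ need not come from a set.

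De Lellis, Ghiraldin and Maggi \cite{DGM} showed, in codimension one, that the weak$^*$ limit does come from a set when $(K_j)$ is minimizing in a sufficiently flexible class. De Philippis, De Rosa and Ghiraldin \cite{DDG} obtained the result in every codimension. Their proof uses cone comparisons, Preiss' theorem \cite{Preiss}, and the David--Semmes version \cite{DS} of the Federer--Fleming deformation theorem \cite{FF}. It was later shortened in \cite{DDG20}, see also \cite{DeRosa}, by observing that the varifold limit is stationary, so that a rectifiability theorem of Allard's type can replace the one of Preiss. Other proofs, in more general settings, are due to Fang and Kolasi\'nski \cite{FK}, De Rosa and Kolasi\'nski \cite{DK}, and Labourie \cite{Lab}.

The heart of the matter is the lower bound for the density of the limit. Stationarity alone does not provide it, since $\L^n\otimes\delta_\pi$ is a stationary varifold for every $d$-plane $\pi$. In arbitrary codimension, the proofs just mentioned all rely at this point on projections onto skeleta. In \cite{DDG,DDG20} these are used twice. An iteration over nested cubes shows that the density is positive. Then, to show that it is at least one, the sets $K_j$ are cleared from the slabs around a tangent plane, flattened, and retracted away from a hole.

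\medskip

In this note both constructions are replaced by a single first variation computation. It rests on Lemma \ref{l:convex}: if a compact set $E\subset\R^d$ has less volume than a ball of radius $R$, then there is a smooth function $u$ with
\[
|\nabla u|\le R,\qquad 0\le D^2u\le d\,\Id,\qquad \Delta u\ge d\ \text{ on }E.
\]
We take for $E$ the projection onto a $d$-plane of the part of $K_j$ lying in a ball. The field $-\nabla u$ then shrinks the area of $K_j$ at a definite rate while moving points very little. The bound on $D^2u$ does not depend on $E$, and this is what makes the field an admissible test for a sequence which is only asymptotically minimizing. The outcome is one differential inequality, \eqref{e:ode} below, which contains both lower bounds. No grid, iteration or covering argument appears, and the only deformations needed are the maps $\Id+tX$ and the rescalings of one explicit smooth map.

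The projection step has precedents in work on the Michael--Simon inequality. Castillon \cite{Cas} combined projections onto planes with optimal transport, in the spirit of Gromov's proof of the isoperimetric inequality \cite{MS}. Projections were used in the anisotropic setting by De Philippis and Pigati \cite{DP}, after Almgren, and by Firester and Tsiamis \cite{FT}; the linear algebra in \eqref{e:linear} and \eqref{e:CB} can be found in \cite[Section 2]{FT}. The results of \cite{FT}, and the more general ones of \cite{DGPR}, build on the heat flow estimates of Gennaioli and Rindler \cite{GR}. All these inequalities involve the total variation of the first variation, which is not controlled along a minimizing sequence, and we use none of them. From \cite{DDG20} we take the order of the argument (stationarity first, then rectifiability), and from \cite{DDG} the use of a squeezing map and of stratification. Our contribution is Lemma \ref{l:convex} and its application to minimizing sequences.

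\medskip

We now recall the setting of \cite{DDG}. Throughout, $1\le d\le n$ are integers, $B_{x,r}$ is the open ball with center $x$ and radius $r$, and ``$d$-rectifiable'' means countably $\H^d$-rectifiable.

\begin{definition}[Deformations]\label{d:deform}
The class $\mathfrak D(x,r)$ consists of the maps $\lambda(1,\cdot)$, where $\lambda:[0,1]\times\R^n\to\R^n$ is smooth, $\lambda(0,\cdot)=\Id$, and each $\lambda(t,\cdot)$ is a diffeomorphism of $\R^n$ fixing every point outside $B_{x,r}$. The class $\D(x,r)$ consists of the Lipschitz maps which are uniform limits of elements of $\mathfrak D(x,r)$.
\end{definition}

\begin{definition}[Good class]\label{d:good}
Let $H\subset\R^n$ be closed. A family $\P(H)$ of relatively closed $d$-rectifiable subsets of $\R^n\setminus H$ is a \emph{good class} if, whenever $K\in\P(H)$ and $x\in K$, almost every $r\in(0,\dist(x,H))$ satisfies
\begin{equation}\label{e:good}
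\inf\big\{\H^d(J):J\in\P(H),\ J\setminus\overline{B_{x,r}}=K\setminus\overline{B_{x,r}}\big\}\le\H^d(\vphi(K))\qquad\forall\,\vphi\in\D(x,r).
\end{equation}
\end{definition}

Set $m_0:=\inf\{\H^d(K):K\in\P(H)\}$, and call $(K_j)\subset\P(H)$ \emph{minimizing} if $\H^d(K_j)\to m_0$. The following is \cite[Theorem 1.3]{DDG}.

\begin{theorem}\label{t:main}
Let $\P(H)$ be a good class with $m_0<\infty$, and let $(K_j)$ be minimizing. Along a subsequence, $\mu_j:=\H^d\res K_j\weak\mu$ in $\R^n\setminus H$. The set $K:=\spt\mu\setminus H$ is $d$-rectifiable, $\mu=\H^d\res K$, and:
\begin{itemize}
\item[(a)] the multiplicity one varifold of $K$ is stationary in $\R^n\setminus H$;
\item[(b)] there is a relatively closed set $\Sigma\subset K$ with $\dim_\H\Sigma\le d-1$ such that $K\setminus\Sigma$ is a real analytic submanifold.
\end{itemize}
Consequently $\H^d(K)\le\liminf_j\H^d(K_j)$, and $K$ is a minimizer whenever it belongs to $\P(H)$.
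\end{theorem}

The applications of this theorem to linking and sliding boundary conditions are given in \cite[Section 4]{DDG}, and we do not repeat them.

Section \ref{notation} states the results we quote and proves Lemma \ref{l:convex}. The quoted results are the classical facts on stationary varifolds, on which \cite{DDG} also relies, and the existence of Brenier's map. Section \ref{mainresult} contains the proof of Theorem \ref{t:main}.

\section{Notation and preliminaries}\label{notation}

We write $B_r=B_{0,r}$, $\L^d$ for Lebesgue measure, $\om_d$ for the volume of the unit ball of $\R^d$, and $G$ for the Grassmannian of $d$-planes in $\R^n$. A varifold $V$ in an open set $U$ is a Radon measure on $U\times G$, and its weight is $\|V\|=V(\cdot\times G)$. The multiplicity one varifold of a $d$-rectifiable set $M$ is $\vv(M)$. The first variation of $V$ is
\[
\delta V(X)=\int\Div_TX(y)\,dV(y,T),\qquad \Div_TX=\sum_{i=1}^d\tau_i\cdot DX\,\tau_i,
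\]
where $X\in C^\infty_c(U;\R^n)$ and $(\tau_i)$ is an orthonormal basis of $T$. We say that $V$ is stationary if $\delta V=0$. We denote by $J_T\vphi(y)$ the $d$-dimensional Jacobian of $D\vphi(y)|_T$, and by $V_{x,r}$ the image varifold of $V$ under $y\mapsto(y-x)/r$, so that $\|V_{x,r}\|(A)=r^{-d}\|V\|(x+rA)$.

\begin{theorem}[Allard, Almgren]\label{t:varifolds}
Let $V$ be a stationary varifold in $U$.
\begin{itemize}
\item[(i)] The density $\theta(x)=\lim_{r\downarrow0}\|V\|(B_{x,r})/(\om_dr^d)$ exists and is finite at every $x\in U$.
\item[(ii)] If $\theta>0$ $\|V\|$-a.e., then $V=\theta\,\vv(M)$ for a $d$-rectifiable Borel set $M\subset\{\theta>0\}$. In particular, for $\|V\|$-a.e.\ $x$ there is $\pi\in G$ such that
\begin{equation}\label{e:tangent}
V_{x,r}\weak\theta(x)\,\vv(\pi)\qquad\text{as }r\downarrow0.
\end{equation}
\end{itemize}
Call $x\in\spt\|V\|$ \emph{flat} if, for some $\pi\in G$, \eqref{e:tangent} holds along some sequence $r_k\downarrow0$. If moreover $V=\vv(K)$ with $K=\spt\|V\|$, then:
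\begin{itemize}
\item[(iii)] the points of $K$ which are not flat form a set of Hausdorff dimension at most $d-1$;
\item[(iv)] $K$ is a real analytic submanifold near every $x\in K$ with $\theta(x)\le1$.
\end{itemize}
\end{theorem}

Item (i) follows from the monotonicity formula, and (ii) is Allard's rectifiability theorem; see \cite[3.5, 5.1, 5.5]{Allard} or \cite[\S40, Theorem 42.4]{Simon}. Item (iii) is Almgren's stratification theorem \cite[2.26--2.28]{AlmBig}, see also \cite{White}. Item (iv) is Allard's regularity theorem \cite[Section 8]{Allard}, together with the analyticity of $C^{1,\alpha}$ solutions of the minimal surface system \cite[Chapter 6]{Morrey}.

A convex function $\psi$ on $\R^d$ has a second order Taylor expansion at almost every point, by Alexandrov's theorem. The resulting Hessian $D^2\psi$ is the density of the absolutely continuous part of the distributional one.

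\begin{theorem}[Brenier, McCann]\label{t:brenier}
If $\Omega\subset\R^d$ is a bounded open set with $\L^d(\Omega)=\om_d\rho^d>0$, then there is a convex $\rho$-Lipschitz function $\psi:\R^d\to\R$ with $\det D^2\psi=1$ a.e.\ in $\Omega$.
\end{theorem}

Here $\nabla\psi$ is the optimal transport map from $\Omega$ to the ball of radius $\rho$, and $\psi$ is extended outside $\Omega$ as the supremum of its tangent affine functions. See \cite{Brenier} and \cite[Theorem 4.4]{McCann}, or \cite[Theorems 2.12 and 4.8]{Villani}.

The Hessian of $\psi$ is in general unbounded. We truncate it with a convex envelope, as in the regularization of Lasry and Lions \cite{LL}, and use the familiar fact that a convex envelope is degenerate off the contact set, cf.\ \cite{Ober}. For other constructions of Lipschitz maps adapted to small sets, see \cite{ACP,DM,Gaspar}.

\begin{lemma}\label{l:convex}
Let $E\subset\R^d$ be compact, and let $R>0$ satisfy $\L^d(E)<\om_dR^d$. Then there is $u\in C^\infty(\R^d)$ such that
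\begin{equation}\label{e:convex}
|\nabla u|\le R\ \text{ and }\ 0\le D^2u\le d\,\Id\ \text{ in }\R^d,\qquad \Delta u\ge d\ \text{ on }E.
\end{equation}
\end{lemma}

\begin{proof}
Choose a bounded open set $\Omega\supset E$ with $0<\L^d(\Omega)\le\om_dR^d$, and let $\psi$ be given by Theorem \ref{t:brenier}. Put $q(x)=\frac d2|x|^2$. The function $q-\psi$ is bounded from below; let $w$ be its largest convex minorant, and set $u:=q-w\ge\psi$. Recall that
\[
w(x)=\inf\sum_i\lambda_i\,(q-\psi)(x+z_i),
\]
where the infimum is over the finite families with $\lambda_i\ge0$, $\sum\lambda_i=1$ and $\sum\lambda_iz_i=0$. For such families $\sum\lambda_iq(x+z_i)=q(x)+\sum\lambda_iq(z_i)$, and so
\[
u(x)=\sup\sum_i\lambda_i\big(\psi(x+z_i)-q(z_i)\big).
\]
Thus $u$ is a supremum of convex $R$-Lipschitz functions, hence is itself convex and $R$-Lipschitz. Since $q-u=w$ is convex too, $0\le D^2u\le d\,\Id$ in the sense of distributions.

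We claim that $\Delta u\ge d$ a.e.\ in $\Omega$. Take $x\in\Omega$ at which $u$ and $\psi$ have second order expansions and $\det D^2\psi(x)=1$. If $u(x)=\psi(x)$, then $u-\psi$ has a minimum at $x$, and the arithmetic-geometric mean inequality gives
\[
\Delta u(x)\ge\Delta\psi(x)\ge d\,\big(\det D^2\psi(x)\big)^{1/d}=d.
\]
If $u(x)>\psi(x)$, that is $w(x)<(q-\psi)(x)$, then $D^2w(x)$ is not positive definite. Suppose it were, and let $\ell$ be the affine function tangent to $w$ at $x$. For a small ball $B$ centered at $x$ and a small $\e>0$ we would have $\ell+\e\le q-\psi$ in $B$ and $\ell+\e\le w$ on $\partial B$. By convexity the last inequality persists outside $B$. Hence $\ell+\e\le q-\psi$ everywhere, which forces $\ell+\e\le w$ and is absurd at $x$. Therefore $D^2u(x)=d\,\Id-D^2w(x)$ has $d$ as an eigenvalue. Its other eigenvalues are nonnegative, so again $\Delta u(x)\ge d$.

Mollifying $u$ at a scale smaller than $\dist(E,\R^d\setminus\Omega)$, we obtain \eqref{e:convex}.
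\end{proof}

We close with some linear algebra. Given $\pi,T\in G$, let $p$ be the orthogonal projection onto $\pi$, let $(\tau_i)$ be an orthonormal basis of $T$, and set
\[
S:=\sum_{i=1}^dp\tau_i\otimes p\tau_i:\pi\to\pi,\qquad \kappa_\pi(T):=\det S.
\]
Thus $\kappa_\pi(T)$ is the squared Jacobian of $p|_T$. It is continuous in $T$, and $\kappa_\pi(\pi)=1$. The eigenvalues of $S$ lie in $[0,1]$, so each of them is at least $\det S$. Hence, if $u$ is a smooth convex function on $\pi$ and $Y=\nabla(u\circ p)$,
\begin{equation}\label{e:linear}
\Div_TY(y)=\tr\big(D^2u(py)\,S\big)\ge\kappa_\pi(T)\,\Delta u(py).
\end{equation}
Finally, if $\pi_1,\dots,\pi_N$, with $N=\binom nd$, are the coordinate $d$-planes, the Cauchy--Binet formula reads
\begin{equation}\label{e:CB}
\sum_{k=1}^N\kappa_{\pi_k}(T)=1\qquad\forall\,T\in G.
\end{equation}

\section{Proof of Theorem \ref{t:main}}\label{mainresult}

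\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U:=\R^n\setminus H$ and $d_x:=\dist(x,H)$. Passing to a subsequence, we may assume that the varifolds $V_j:=\vv(K_j)$ have bounded mass and converge to a varifold $V$ in $U$. Then $\mu_j\weak\mu:=\|V\|$. Let $K$ be the support of $\mu$ in $U$.

The good class assumption enters only through the following statement: if $x\in K$ and $0<r<d_x$, then for all large $j$
\begin{equation}\label{e:compare}
m_0\le\H^d(\vphi(K_j))\qquad\forall\,\vphi\in\D(x,r).
\end{equation}
Indeed, since $x\in\spt\mu$, there are points $x_j\in K_j$ converging to $x$. For large $j$ we can pick $r_j\in(r+|x-x_j|,d_{x_j})$ such that \eqref{e:good} holds for $K_j$ in $B_{x_j,r_j}$. As $\D(x,r)\subset\D(x_j,r_j)$, this gives \eqref{e:compare}.

\medskip

\noindent{\it Step one}: We prove that, for $x\in K$ and $0<r<d_x$,
\begin{equation}\label{e:almost}
X_j\in C^\infty_c(B_{x,r};\R^n),\quad \sup_j\|DX_j\|_\infty<\infty\qquad\Longrightarrow\qquad\delta V_j(X_j)\to0.
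\end{equation}
We may assume $\|DX_j\|_\infty\le1$. For $0<|t|\le1/2$ the map $\Id+tX_j$ belongs to $\mathfrak D(x,r)$, through the isotopy $s\mapsto\Id+stX_j$. By \eqref{e:compare}, the area formula and Taylor's expansion of the Jacobian,
\[
m_0\le\int J_T(\Id+tX_j)\,dV_j\le\H^d(K_j)+t\,\delta V_j(X_j)+Ct^2\,\H^d(K_j)
\]
for large $j$, with $C=C(n,d)$. Using both signs of $t$ we get $\limsup_j|\delta V_j(X_j)|\le C|t|m_0$, and \eqref{e:almost} follows as $t\to0$.

Taking $X_j$ independent of $j$, we find $\delta V(X)=0$ for every $X\in C^\infty_c(B_{x,r};\R^n)$. These balls cover $K$, so by a partition of unity $V$ is stationary in $U$. We denote its density by $\theta$.

\medskip

\noindent{\it Step two}: Fix $x\in K$, and for $0<r<d_x$ define the positive nondecreasing functions
\[
f(r):=\mu(\overline{B_{x,r}}),\qquad g(r):=\big(f(r)/\om_d\big)^{1/d}.
\]
Note that $g(r)/r\to\theta(x)^{1/d}$ as $r\downarrow0$. We prove that, for every $\pi\in G$,
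\begin{equation}\label{e:ode}
g'(s)\ge\frac1{f(s)}\int_{\overline{B_{x,s}}\times G}\kappa_\pi(T)\,dV(y,T)\qquad\text{for a.e. }s\in(0,d_x).
\end{equation}

Let $p$ be the orthogonal projection onto $\pi$, and fix $r\in(0,d_x)$ and $R>g(r)$. The sets $E_j:=p(K_j\cap\overline{B_{x,r}})\subset\pi$ are compact, and
\[
\limsup_j\H^d(E_j)\le\limsup_j\mu_j(\overline{B_{x,r}})\le f(r)<\om_dR^d.
\]
For large $j$, let $u_j:\pi\to\R$ be given by Lemma \ref{l:convex} applied to $E_j$, and put $Y_j:=\nabla(u_j\circ p)$. Then $|Y_j|\le R$ and $\|DY_j\|_\infty\le d$. Moreover, by \eqref{e:linear},
\[
\Div_TY_j(y)\ge d\,\kappa_\pi(T)\qquad\forall\,y\in K_j\cap\overline{B_{x,r}},\ T\in G.
\]
Hence, for any nonnegative $\chi\in C^\infty_c(B_{x,r})$,
\[
\delta V_j(\chi Y_j)\ge d\int\chi\,\kappa_\pi\,dV_j-R\int|\nabla\chi|\,d\mu_j.
\]
The fields $\chi Y_j$ are equi-Lipschitz, so the left-hand side tends to zero by \eqref{e:almost}. Letting $j\to\infty$ and then $R\downarrow g(r)$, we obtain
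\[
d\int\chi\,\kappa_\pi\,dV\le g(r)\int|\nabla\chi|\,d\mu.
\]
Given $s\in(0,r)$, we can take $\chi=1$ on $\overline{B_{x,s}}$ with $\|\nabla\chi\|_\infty$ arbitrarily close to $1/(r-s)$. This gives
\[
d\int_{\overline{B_{x,s}}\times G}\kappa_\pi\,dV\le g(r)\,\frac{f(r)-f(s)}{r-s}.
\]
If $f$ is differentiable at $s$, the right-hand side tends to $g(s)f'(s)=d\,f(s)g'(s)$ as $r\downarrow s$. This proves \eqref{e:ode}.

\medskip

\noindent{\it Step three}: We show that $K$ is $d$-rectifiable, that $V=\theta\,\vv(K)$, and that $\theta\ge1$ $\mu$-a.e.

Sum \eqref{e:ode} over the coordinate planes. By \eqref{e:CB} we get $Ng'\ge1$ a.e. Since $g$ is nondecreasing, $g(r)\ge\int_0^rg'\ge r/N$, and therefore $\theta\ge N^{-d}$ at every point of $K$. By Theorem \ref{t:varifolds}(ii), $V=\theta\,\vv(M)$ for a $d$-rectifiable set $M\subset K$. The set $K\setminus M$ is $\mu$-negligible and $\theta\ge N^{-d}$ on it, so it is $\H^d$-negligible by the comparison of densities \cite[Theorem 3.2]{Simon}. Thus $K$ is $d$-rectifiable and $V=\theta\,\vv(K)$.

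Now let $x\in K$ satisfy \eqref{e:tangent}, as $\mu$-a.e.\ point does, and apply \eqref{e:ode} with the tangent plane $\pi$. As $s\downarrow0$ the right-hand side of \eqref{e:ode} tends to $\kappa_\pi(\pi)=1$. Hence
\[
\theta(x)^{1/d}=\lim_{r\downarrow0}\frac{g(r)}r\ge\liminf_{r\downarrow0}\frac1r\int_0^rg'(s)\,ds\ge1.
\]

\medskip

\noindent{\it Step four}: We show that $\theta(x)\le1$ at every flat point $x\in K$.

Assume that $x=0$ and $V_{0,r_k}\weak\theta(0)\,\vv(\pi)$, and write $y=y'+y''\in\pi\oplus\pi^\perp$. Fix a radial, radially nonincreasing function $\eta\in C^\infty_c(B_1;[0,1])$ with $\eta=1$ on $B_{1/2}$, and set
\[
\vphi_t(y):=y-t\,\eta(y)\,y'',\qquad\vphi:=\vphi_1.
\]
For $0\le t<1$ the map $\vphi_t$ is a diffeomorphism. Indeed, it fixes $\pi$, it maps each half-line $\{y'+se:s\ge0\}$, with $e$ a unit vector of $\pi^\perp$, onto itself in a strictly increasing way, and
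\[
\det D\vphi_t=(1-t\eta)^{n-d-1}\big(1-t\eta-t\,y''\cdot\nabla\eta\big)>0.
\]
So $\vphi_t\in\mathfrak D(0,1)$ through the isotopy $s\mapsto\vphi_{st}$, and $\vphi\in\D(0,1)$. Note that $\vphi(B_{1/2})\subset\pi\cap B_{1/2}$, and that $J_\pi\vphi=1$ on $\pi$.

Let $A:=\overline{B_1}\setminus B_{1/2}$ and $0<r<\dist(0,H)$. We apply \eqref{e:compare} to the map $y\mapsto r\vphi(y/r)$. This map fixes $K_j\setminus B_r$ and sends $K_j\cap B_{r/2}$ into a $d$-disk of radius $r/2$. Using the area formula on the rest of $K_j$, we find
\[
m_0\le\H^d(K_j)-\mu_j(B_r)+\om_d(r/2)^d+\int_{rA\times G}J_T\vphi(y/r)\,dV_j(y,T).
\]
Since $B_r$ is open, $rA$ is compact, and the integrand is continuous and nonnegative, we may let $j\to\infty$. After division by $r^d$ this yields
\[
\|V_{0,r}\|(B_1)\le2^{-d}\om_d+\int_{A\times G}J_T\vphi(y)\,dV_{0,r}(y,T).
\]
For the same reasons we may pass to the limit along $r=r_k$, and we arrive at
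\[
\theta(0)\,\om_d\le2^{-d}\om_d+\theta(0)\,(1-2^{-d})\,\om_d,
\]
that is, $\theta(0)\le1$.

\medskip

\noindent{\it Step five}: We conclude the proof. By Theorem \ref{t:varifolds}(ii), $\mu$-a.e.\ point is flat, so Steps three and four give $\theta=1$ $\mu$-a.e. Hence $V=\vv(K)$ and $\mu=\H^d\res K$, and (a) follows from Step one.

Let $\Sigma$ be the relatively closed set of points of $K$ near which $K$ is not a real analytic submanifold. By Step four and Theorem \ref{t:varifolds}(iv), no point of $\Sigma$ is flat. Theorem \ref{t:varifolds}(iii) then gives $\dim_\H\Sigma\le d-1$, which is (b). Finally,
\[
\H^d(K)=\mu(U)\le\liminf_j\mu_j(U)=\liminf_j\H^d(K_j)=m_0,
\]
so $K$ is a minimizer if it belongs to $\P(H)$.
\end{proof}

\end{document}
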